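\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{center}
{\Large \bf Bressoud's conjecture: a refinement and the exact range}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
Bressoud's conjecture $A_j=B_j$ was proved by Kim for $j=1$ and by He, Ji and Zhao for $j=0$, the latter by way of an overpartition analogue. For both values of $j$, and for partitions as well as overpartitions, we find the generating function that records the number of parts in every residue class. The formula needs neither the symmetry of the residues nor the hypothesis $r\geq\lambda$. From it we extend the identities to $\lambda/2<r\leq k$, with the initial conditions of Andrews. We determine exactly which $k$ are allowed, and for the remaining $k$ we locate the first integer at which the two sides differ. Finally, for $j=1$ we show that the identity can be restored for small $k$ by forbidding further subpartitions.

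\section{Introduction}

The identities of Rogers--Ramanujan--Gordon, G\"ollnitz--Gordon and Schur all belong to a single family, conjectured by Bressoud \cite{Bressoud-1980} in 1980. This paper gives a refinement of that family and of its overpartition analogues, and determines the parameters for which they hold.

We begin with notation that treats all cases together. An overpartition $\pi=(\pi_1,\pi_2,\ldots)$ is a partition in which at most one part of each size is overlined. Its parts are listed in non-increasing order with respect to $1<\bar1<2<\bar2<\cdots$, and its weight $|\pi|$ is the sum of their sizes. Adding an integer to a part does not affect its overline. We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a_1,\ldots,a_m;q)_\infty=\prod_i(a_i;q)_\infty$.

Fix integers $0=\alpha_0<\alpha_1<\cdots<\alpha_\lambda<\eta$. The symmetry condition
\begin{equation}\label{sym}
\alpha_s+\alpha_{\lambda+1-s}=\eta\qquad(1\leq s\leq\lambda)
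\end{equation}
is imposed only where it is mentioned. Let $j,\delta\in\{0,1\}$, $k\geq r\geq1$ and $k+j\geq2$, and put
\[
\Sigma=\{1-\delta,\ldots,\lambda\},\qquad L=|\Sigma|=\lambda+\delta,\qquad \ell=k+j-1.
\]
The elements of $\Sigma$ are called letters. Consecutive parts $\pi_i,\ldots,\pi_{i+m-1}$ form an \emph{$m$-band} if $\pi_i\leq\pi_{i+m-1}+\eta$, the inequality being strict when $\pi_i$ is overlined.

\begin{defi}\label{defB}
Let $\mathcal{B}_{j,\delta}$ be the set of overpartitions $\pi$ with the following properties{\rm:}
\begin{itemize}
\item[\rm(1)] Every non-overlined part is divisible by $\eta${\rm;}
\item[\rm(2)] Every overlined part is congruent to $\alpha_s$ modulo $\eta$ for some $s\in\Sigma$, called its letter{\rm;}
\item[\rm(3)] There is no $k$-band{\rm;}
\item[\rm(4)] Fewer than $r$ parts are $\leq\eta$ {\rm(}the part $\bar\eta$ is not counted{\rm);}
\item[\rm(5)] If $j=0$, then every $(k-1)$-band $\pi_i,\ldots,\pi_{i+k-2}$ satisfies
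\[
\lfloor\pi_i/\eta\rfloor+\cdots+\lfloor\pi_{i+k-2}/\eta\rfloor\equiv r-1+V_\pi(\pi_i)\pmod 2,
\]
where $V_\pi(v)$ is the number of overlined parts $\leq v$.
\end{itemize}
Let $\mathcal{C}_{j,\delta}$ be the subset of $\mathcal{B}_{j,\delta}$ defined by the further condition
\begin{itemize}
\item[\rm(6)] For $1\leq s\leq(\lambda+1)/2$, at most $r-s$ of $\overline{\alpha_s},\overline{\alpha_{s+1}},\ldots,\overline{\alpha_{\lambda+1-s}}$ are parts of $\pi$.
\end{itemize}
The numbers of members of weight $n$ in these sets are $B_{j,\delta}(n)$ and $C_{j,\delta}(n)$.
\end{defi}

When $\delta=0$ the overlines carry no information, and $B_{j,0}$ is Bressoud's function $B_j$. The function $B_{j,1}$ is the overpartition analogue $\overline{B}_j$ of He, Ji and Zhao \cite{HJZ-I,HJZ-II}. Condition (6) is taken from Andrews \cite{Andrews-1969,Andrews-1974}. It follows from (4) when $r\geq\lambda$.

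On the product side, assume \eqref{sym}, set
\[
\rho=r-\lambda/2,\qquad M=2k+j-\lambda-\delta,
\]
and for $0<\rho<M$ define $A_{j,\delta}(n)$ by
\begin{equation}\label{defA}
\sum_{n\geq0}A_{j,\delta}(n)q^n=
\frac{(-q^{\alpha_1},\ldots,-q^{\alpha_\lambda};q^\eta)_\infty\,(-q^\eta;q^\eta)_\infty^{\delta}\,
(q^{\eta\rho},q^{\eta(M-\rho)},q^{\eta M};q^{\eta M})_\infty}{(q^\eta;q^\eta)_\infty}.
\end{equation}
These products generate the functions $A_j$ of \cite{Bressoud-1980} and $\overline{A}_j$ of \cite{HJZ-I}, which count partitions and overpartitions with congruence conditions. The next theorem collects what is known for general residues. The case $\delta=0$ is Bressoud's conjecture.

\begin{thm}[Kim; He--Ji--Zhao]\label{known}
Assume \eqref{sym} and $r\geq\lambda$. Then $A_{j,\delta}(n)=B_{j,\delta}(n)$ for all $n$ in each of the following cases{\rm:} $(j,\delta)=(1,0)$ {\rm\cite{Kim-2018};} $j=\delta$ and $k>r$ {\rm\cite{HJZ-II};} $(j,\delta)=(0,1)$ and $k\geq\lambda+2$ {\rm\cite{HJZ-I}}.
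\end{thm}

The proofs, like the earlier work of Kim and Yee \cite{Kim-Yee}, rest on bijections built from Gordon markings. Related bijections appear in \cite{CGHTW,Chen-He}. The symmetry \eqref{sym} is essential to the method of \cite{Kim-2018,HJZ-II}, which merges parts congruent to $\alpha_1$ and $\alpha_\lambda$ into multiples of $\eta$.

More is known when $\eta=\lambda+1$ and $(j,\delta)=(1,0)$. Andrews \cite{Andrews-1969,Andrews-1974} proved by $q$-difference equations that $A_{1,0}=C_{1,0}$ for $\lambda/2<r\leq k$ and $k\geq\lambda$. For $k<\lambda$ he conjectured a formula for the first $n$ at which the two sides differ. The formula holds for $k=r$ and $k=r+1$, see \cite{Pad-Sudha,Pad-Sal}. Padmavathamma and Salestina \cite{Pad-Sal} showed that it is false in general, and proposed a revised version in a special case with $\lambda$ even. Andrews also asked whether further restrictions on the partitions can save the identity when $k<\lambda$. Such restrictions are known for $(\lambda,k,r)=(3,2,2)$ by a theorem of Schur, for $(4,3,3)$ \cite{ABO}, for $(5,3,3)$, see \cite{PCRK}, and for $(2h,h+1,h+1)$ by work of Tsuchioka and Watanabe \cite{TW}.

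Our first result is a generating function with one variable for each kind of part. Let $\wt(\pi)$ be the product of a factor $xq^n$ for every non-overlined part $n\eta$ of $\pi$ and a factor $y_sq^n$ for every part $\overline{n\eta+\alpha_s}$. With $d=2-j$, put
\begin{align}
U_n&=(-1)^nx^{\ell n}q^{(2k+j)\binom{n+1}{2}}\,
\frac{(-xq;q)_\infty^{1-j}\prod_{s\in\Sigma}(-y_sq^{-n}/x;q)_n(-y_sq^{n+1};q)_\infty}
{(q^d;q^d)_n(x^dq^{d(n+1)};q^d)_\infty},\label{defU}\\
H_i&=\sum_{n\geq0}U_n\bigl(q^{-ni}-x^iq^{(n+1)i}\bigr).\label{defH}
\end{align}
Let $e_m$ be the $m$-th elementary symmetric polynomial in $y_1,\ldots,y_\lambda$.

\begin{thm}\label{thm-gf}
Let $k+j-1\geq\lambda+\delta$. For arbitrary residues $\alpha_1,\ldots,\alpha_\lambda$ and for $1\leq r\leq k$,
\[
\sum_{\pi\in\mathcal{B}_{j,\delta}}\wt(\pi)=\sum_{m=0}^{r-1}e_mH_{r-m}.
\]
\end{thm}

For $j=1$ the series $H_i$ is, up to normalization, the well-poised series of Andrews \cite{Andrews-1968}. For $j=0$ it extends series used by Bressoud \cite{Bressoud-1979} and by Corteel, Lovejoy and Mallet \cite{CLM}. Lovejoy and Mallet \cite{LM} interpreted series of both kinds with two parameters $y_s$ in terms of overpartition pairs. Theorem \ref{thm-gf} allows any number of independent parameters.

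The second result decides, for each $r>\lambda/2$, whether the partition identity holds.

\begin{thm}\label{thm-range}
Assume \eqref{sym}, $\lambda/2<r\leq k$ and $\rho<M$.
\begin{itemize}
\item[\rm(i)] If $k+j-1\geq\lambda+\delta$, then $C_{j,\delta}(n)=A_{j,\delta}(n)$ for all $n\geq0$.
\item[\rm(ii)] If $k+j-1<\lambda+\delta$, put $n_0=\eta(2k+j-\delta-r-\lambda/2)$. Then
\[
C_{j,\delta}(n)=A_{j,\delta}(n)\quad\text{for }n<n_0,\qquad C_{j,\delta}(n_0)=A_{j,\delta}(n_0)+1.
\]
\end{itemize}
Moreover, $B_{j,\delta}(n)=A_{j,\delta}(n)$ for all $n$ if and only if $r\geq\lambda$ and $k+j-1\geq\lambda+\delta$.
\end{thm}

The inequality $\rho<M$ is automatic in (i), and can fail in (ii) only if $(j,\delta)=(0,1)$. Part (i) contains Theorem \ref{known} and the theorem of Andrews, and its proof uses neither. It adds the range $\lambda/2<r<\lambda$ for all four families and all symmetric residues, together with the case $r=k$ left out in \cite{HJZ-II}. Part (ii) gives the correct threshold in the problem studied in \cite{Andrews-1974,Pad-Sudha,Pad-Sal}.

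Our last result concerns Andrews' question about small $k$.

\begin{thm}\label{thm-ideal}
Assume \eqref{sym}, $\lambda/2<r\leq k$ and $k\geq\lceil\lambda/2\rceil+\delta$. There is a subset $\mathcal{D}$ of $\mathcal{C}_{1,\delta}$, closed under removal of parts, which has exactly $A_{1,\delta}(n)$ members of weight $n$ for every $n$. In particular, $C_{1,\delta}(n)\geq A_{1,\delta}(n)$ for all $n$.
\end{thm}

For ordinary partitions the last hypothesis is automatic, so the whole range $\lambda/2<r\leq k$ is covered. The set $\mathcal{D}$ can be computed in each weight by linear algebra. We do not obtain a closed list of its forbidden subpartitions, as \cite{ABO,TW} do in their cases, nor do we prove that the list is periodic. In that explicit form the question of Andrews is not settled here.

The paper proceeds as follows. In Section 2 we derive a system of $q$-difference equations by exchanging the tails of two sets of letters, and solve it to obtain Theorem \ref{thm-gf}. Section 3 deduces Theorem \ref{thm-range} with the help of a reflection argument. Section 4 proves Theorem \ref{thm-ideal} by studying leading monomials in a graded algebra. Section 5 illustrates the constructions.

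\section{Proof of Theorem \ref{thm-gf}}

We first restate Definition \ref{defB} in terms of frequencies. This leads to Theorem \ref{thm-family}, which includes Theorem \ref{thm-gf} and also accommodates condition (6).

\subsection{Admissible sequences}

By a sequence we mean $(F_0,b_1,F_1,b_2,F_2,\ldots)$, where $F_n\subseteq\Sigma$, the $b_n$ are non-negative integers, and $F_n=\emptyset$, $b_n=0$ for large $n$. Its weight is
\[
y^{F_0}\prod_{n\geq1}x^{b_n}y^{F_n}q^{n(b_n+|F_n|)},\qquad\text{where } y^F=\prod_{s\in F}y_s.
\]
The sequences with $0\notin F_0$ correspond to the overpartitions satisfying (1) and (2): take $b_n$ parts $n\eta$, and a part $\overline{n\eta+\alpha_s}$ for each $s\in F_n$.

For an integer $t$, let $F_{\leq t}$ and $F_{>t}$ be the sets of letters of $F$ that are $\leq t$ and $>t$. Put
\[
c_t(F,G)=|F_{>t}|+|G_{\leq t}|,\qquad c(F,G)=\max_t c_t(F,G).
\]
As $t$ increases, $c_t(F,G)$ moves from $|F|$ to $|G|$ in steps $0,\pm1$. Define also
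\[
\kappa(i,b)=\begin{cases}k-b-1,&\text{if $j=0$ and $i-b$ is even},\\ k-b,&\text{otherwise}.\end{cases}
\]
For $0\leq b<i$ we have
\begin{equation}\label{kappa}
k-i<\kappa(i,b)\leq k,\qquad \kappa(i,b)+b\geq\ell,\qquad \kappa(i-a,b-a)=\kappa(i,b)+a.
\end{equation}
Given a sequence, set $\kappa_0=r$, $i_n=\kappa_{n-1}-|F_{n-1}|$ and $\kappa_n=\kappa(i_n,b_n)$. The sequence is \emph{$r$-admissible} if
\begin{equation}\label{adm}
b_n<i_n\quad\text{and}\quad c(F_{n-1},F_n)<\kappa_n\qquad\text{for all }n\geq1.
\end{equation}

\begin{lem}\label{lem-adm}
An overpartition satisfying {\rm(1)} and {\rm(2)} lies in $\mathcal{B}_{j,\delta}$ if and only if its sequence is $r$-admissible.
\end{lem}

\begin{proof}
For $n\geq1$ write $\kappa_n=k-b_n-\epsilon_n$ with $\epsilon_n\in\{0,1\}$. If $j=1$, then $\epsilon_n=0$. If $j=0$, then $\kappa_n\equiv\kappa_{n-1}+|F_{n-1}|+k-1\pmod 2$, and therefore
\begin{equation}\label{eps}
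\epsilon_n\equiv i_n-b_n-1\equiv r-1+(n-1)(k-1)+b_n+\sum_{m<n}|F_m|\pmod2.
\end{equation}

We call the following collections of parts the windows of index $n$. The first consists of the parts in $[(n-1)\eta,n\eta]$. It has $w_n=b_{n-1}+|F_{n-1}|+b_n$ members, where $b_0=0$. The others, one for each $t$, consist of the parts recorded by $(F_{n-1})_{>t}$, $b_n$ and $(F_n)_{\leq t}$. They have $b_n+c_t(F_{n-1},F_n)$ members. Every nonempty window is a band, and every band lies in a window. Thus (3) says that all windows have fewer than $k$ parts, and in that case the $(k-1)$-bands are the windows with $k-1$ parts.

Let $j=0$, and consider a window of index $n$ with $k-1$ parts, $p$ of which come from $F_n$. The left side of the congruence in (5) is $(n-1)(k-1)+b_n+p$, while $V_\pi=p+\sum_{m<n}|F_m|$. By \eqref{eps}, the congruence holds exactly when $\epsilon_n=0$. So for either $j$, conditions (3) and (5) together say that
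\[
w_n<k-\epsilon_n\quad\text{and}\quad c(F_{n-1},F_n)<\kappa_n\qquad(n\geq1).
\]

For $n\geq2$ we have $i_n-b_n-1=k-1-w_n-\epsilon_{n-1}$. Hence $\epsilon_n=\epsilon_{n-1}$ whenever $w_n=k-1$. It follows that $w_n<k-\epsilon_n$ is equivalent to $w_n<k-\epsilon_{n-1}$, that is, to $b_n<i_n$. Finally, (4) is the inequality $b_1<i_1$. It implies $w_1<k-\epsilon_1$, since $w_1=k-1$ then forces $r=k$ and $\epsilon_1=0$.
\end{proof}

A family $\F$ of subsets of $\Sigma$ is \emph{$r$-stable} if it has the following property: whenever $t\in\Sigma$, $F_{\leq t}=S_{\leq t}$ and $|F_{\leq t}|+\lambda-t<r$, we have $F\in\F$ if and only if $S\in\F$. An $r$-stable family is $m$-stable for every $m\leq r$. Let $\Gamma_r^\F$ be the total weight of the $r$-admissible sequences with $F_0\in\F$, let $\Gamma_0^\F=0$, and let
\[
E_m^\F=\sum_{F\in\F,\ |F|=m}y^F.
\]
We drop the superscript when $\F$ consists of all subsets of $\Sigma$.

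\begin{thm}\label{thm-family}
If $\ell\geq L$, $1\leq r\leq k$ and $\F$ is $r$-stable, then $\Gamma_r^\F=\sum_{m=0}^{r-1}E_m^\F H_{r-m}$.
\end{thm}

The family of subsets not containing $0$ is $r$-stable. So Theorem \ref{thm-gf} follows from Lemma \ref{lem-adm} and Theorem \ref{thm-family}. For the rest of this section we assume $\ell\geq L$. If $f$ is a series, $f^*$ denotes the result of replacing $x$ by $xq$ and every $y_s$ by $y_sq$.

\subsection{The exchange of tails}

For $i\geq1$ and $|F|+i\leq k$, let $y^FT(F,i)$ be the total weight of the $(|F|+i)$-admissible sequences with $F_0=F$. Deleting $F_0$ and $b_1$ from such a sequence leaves a $\kappa(i,b_1)$-admissible one. Hence, with $\kappa=\kappa(i,b)$,
\begin{equation}\label{recT}
T(F,i)=\sum_{b=0}^{i-1}(xq)^b\sum_{G:\ c(F,G)<\kappa}q^{|G|}y^G\,T(G,\kappa-|G|)^*.
\end{equation}
The hypothesis $\ell\geq L$ makes $T(F,i)$ insensitive to the small letters of $F$.

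\begin{lem}\label{lem-forget}
Suppose that $T(G,i)$ and $T(S,i)$ are defined, that $G_{>t}=S_{>t}$, and that $i+|G_{>t}|\leq|\Sigma_{>t}|$. Then $T(G,i)=T(S,i)$.
\end{lem}

\begin{proof}
Let $0\leq b<i$ and $G'\subseteq\Sigma$. For $u>t$ we have $c_u(G,G')=c_u(S,G')$. For $u\leq t$,
\[
b+c_u(G,G')\leq i-1+|\Sigma_{\leq t}|+|G_{>t}|<L\leq b+\kappa(i,b),
\]
and the same holds for $S$. So the sums \eqref{recT} for $G$ and for $S$ have the same terms.
\end{proof}

The bijection in the next proof is the familiar switching of lattice paths, see \cite{GV}. Lemma \ref{lem-forget} ensures that the switch does not disturb the rest of the sequence.

\begin{prop}\label{prop-rec}
If $1\leq r\leq k$ and $\F$ is $r$-stable, then
\begin{equation}\label{rec}
\Gamma_r^\F=\sum_{\substack{m,b\geq0\\ m+b<r}}(xq)^b\Bigl(E_m^\F\,\Gamma_\kappa^*-q^{\kappa-m}E_\kappa\,(\Gamma_m^\F)^*\Bigr),
\qquad\kappa=\kappa(r-m,b).
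\end{equation}
\end{prop}

\begin{proof}
Insert \eqref{recT} into $\Gamma_r^\F=\sum_{F\in\F,\,|F|<r}y^FT(F,r-|F|)$, and fix $m=|F|$ and $b$. Note that $m<\kappa$ by \eqref{kappa}. If the condition $c(F,G)<\kappa$ is relaxed to $|G|<\kappa$, the sum over $F$ and $G$ becomes $E_m^\F\Gamma_\kappa^*$. We must subtract the contribution of the pairs with
\begin{equation}\label{bad}
|F|=m,\qquad|G|<\kappa,\qquad c(F,G)\geq\kappa
\end{equation}
and $F\in\F$.

For a pair satisfying \eqref{bad}, let $t$ be least with $c_t(F,G)=\kappa$. Then $t\in\Sigma$. Put
\[
S=F_{\leq t}\cup G_{>t},\qquad R=G_{\leq t}\cup F_{>t}.
\]
We have $|R|=\kappa$ and $m-|S|=\kappa-|G|>0$. Conversely, let $|R|=\kappa$ and $|S|<m$. Since $|R|-|S|>\kappa-m>0$, there is a least $t$ with $|R_{\leq t}|-|S_{\leq t}|=\kappa-m$, and exchanging the tails at this $t$ inverts the map. So \eqref{bad} is in bijection with the set of all such pairs $(S,R)$.

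The set $R$ omits $L-\kappa\leq b$ letters. Hence $|F_{>t}|\geq\lambda-t-b$, which gives
\[
|F_{\leq t}|+\lambda-t\leq m+b<r.
\]
By stability, $F\in\F$ if and only if $S\in\F$. Next, $i=\kappa-|G|$ satisfies $i+|G_{>t}|=|F_{>t}|$. So Lemma \ref{lem-forget} applies, and
\[
y^Fq^{|G|}y^G\,T(G,\kappa-|G|)^*=q^{\kappa-m}y^R\cdot q^{|S|}y^S\,T(S,m-|S|)^*.
\]
Summing over $R$ and over $S\in\F$ gives $q^{\kappa-m}E_\kappa(\Gamma_m^\F)^*$.
\end{proof}

\subsection{The series $H_i$}

As $\ell\geq L$ and $2k+j=\ell+k+1$, the term $U_n$ belongs to $q^{(k+1)\binom{n+1}2}\mathbb{Z}[x,y][[q]]$, where $y=(y_s)_{s\in\Sigma}$. So $H_i\in\mathbb{Z}[x,y][[q]]$ for $1\leq i\leq k$. These series equal $1$ at $x=y=0$, because $\ell\geq1$. From \eqref{defH},
\begin{equation}\label{odd}
H_0=0,\qquad H_{-i}=-(xq)^{-i}H_i.
\end{equation}
Put $J_i=\sum_{m=0}^LE_mH_{i-m}$. For $j=1$ the following relation is due to Andrews \cite{Andrews-1968}.

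\begin{lem}\label{lem-H}
For $1\leq i\leq k$ we have $H_i=\sum_{b=0}^{i-1}(xq)^bJ_{\kappa(i,b)}^*$.
\end{lem}

\begin{proof}
Let $g=(1+xq)^{1-j}$. Definition \eqref{defU} gives
\begin{align*}
(1-x^dq^{d(n+1)})U_n&=g\,q^{-\ell n}\,U_n^*\prod_{s\in\Sigma}(1+y_sq^{n+1}),\\
(1-q^{d(n+1)})U_{n+1}&=-g\,(xq)^\ell q^{(k+1)(n+1)}\,U_n^*\prod_{s\in\Sigma}(1+y_sq^{-n-1}/x).
\end{align*}
From \eqref{defH} we obtain
\begin{align*}
H_i-H_{i-d}&=\sum_{n\geq0}\Bigl((xq^{n+1})^{i-d}(1-x^dq^{d(n+1)})U_n+q^{-(n+1)i}(1-q^{d(n+1)})U_{n+1}\Bigr),\\
J_p^*&=\sum_{n\geq0}U_n^*\Bigl(q^{-np}\prod_{s\in\Sigma}(1+y_sq^{n+1})-(xq^{n+2})^p\prod_{s\in\Sigma}(1+y_sq^{-n-1}/x)\Bigr).
\end{align*}
Take $p=k-i+1=\ell-(i-d)$. Comparing term by term, we find
\[
H_i-H_{i-d}=g\,(xq)^{i-d}J_{k-i+1}^*.
\]
For $j=1$ the lemma follows by summation. Let $j=0$. The case $i=1$ reads $H_1=J_k^*$ by \eqref{odd}. For $i\geq2$ we pass from $i-2$ to $i$, using $\kappa(i,b)=\kappa(i-2,b)$ and $\kappa(i,i-1)=\kappa(i,i-2)=k-i+1$.
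\end{proof}

\subsection{Proof of Theorem \ref{thm-family}}

Put $\Phi_r^\F=\sum_{m<r}E_m^\F H_{r-m}$, with the same convention on superscripts. We first check that these series satisfy \eqref{rec}. By \eqref{odd},
\[
J_\kappa^*=\Phi_\kappa^*-\sum_{a\geq1}(xq)^{-a}q^\kappa E_{\kappa+a}H_a^*.
\]
If $\kappa=\kappa(i,b)$ and $a>b$, then $\kappa+a>L$ and $E_{\kappa+a}=0$. Substitute this into Lemma \ref{lem-H}, and in the double sum rename $b-a$ as $b$. By the last relation in \eqref{kappa},
\[
H_i=\sum_{b=0}^{i-1}(xq)^b\Phi_{\kappa(i,b)}^*
-\sum_{\substack{a\geq1,\ b\geq0\\ a+b<i}}(xq)^bq^{\kappa(i-a,b)-a}E_{\kappa(i-a,b)}H_a^*.
\]
Take $i=r-p$, multiply by $E_p^\F$ and sum over $0\leq p<r$. In the second sum collect the terms with $p+a=m$, using
\[
\sum_{p+a=m,\ a\geq1}q^{-a}E_p^\F H_a^*=q^{-m}(\Phi_m^\F)^*.
\]
The result is \eqref{rec} with $\Phi$ in place of $\Gamma$.

Now let $\F$ be the family of all subsets. The differences $\Delta_r=\Gamma_r-\Phi_r$, $1\leq r\leq k$, satisfy the linear system \eqref{rec}, whose coefficients are polynomials. They vanish at $x=y=0$. So if all $\Delta_r$ are divisible by $q^N$, then all $\Delta_r^*$ are divisible by $q^{N+1}$, and by \eqref{rec} so are all $\Delta_r$. Hence $\Gamma_r=\Phi_r$. For a general $r$-stable family, \eqref{rec} now gives $\Gamma_m^\F=\Phi_m^\F$ for $m=1,\ldots,r$ in turn. \qed

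\section{Proof of Theorem \ref{thm-range}}

In this section we assume \eqref{sym} and $\lambda/2<r\leq k$. We set $x=1$ and $y_s=q^{\alpha_s/\eta}$, so that $\wt(\pi)=q^{|\pi|/\eta}$. Write $h=\lfloor\lambda/2\rfloor$ and $s'=\lambda+1-s$. Then $y_sy_{s'}=q$ for $1\leq s\leq\lambda$, and $y_0=1$. Put
\[
W=\frac{(-y_1,\ldots,-y_\lambda;q)_\infty(-q;q)_\infty^\delta}{(q;q)_\infty}.
\]
By Jacobi's triple product identity \cite[Theorem 2.8]{Andrews-1976},
\begin{equation}\label{Atheta}
\sum_{n\geq0}A_{j,\delta}(n)q^{n/\eta}=W\sum_{n\in\mathbb{Z}}(-1)^nq^{M\binom{n+1}2-\rho n}.
\end{equation}

\subsection{The initial conditions}

Let $I_s=\{s,s+1,\ldots,s'\}$. Let $\F$ be the family of sets $F\subseteq\{1,\ldots,\lambda\}$ such that $|F\cap I_s|\leq r-s$ for $1\leq s\leq(\lambda+1)/2$. By Lemma \ref{lem-adm}, $\Gamma_r^\F$ is the generating function of $\mathcal{C}_{j,\delta}$.

\begin{lem}\label{lem-refl}
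The family $\F$ is $r$-stable. Moreover, if the series $f_i$ satisfy $f_{-i}=-q^{-i}f_i$, then
\[
\sum_{m=0}^{r-1}E_m^\F f_{r-m}=\sum_{m=0}^{\lambda}e_mf_{r-m}.
\]
\end{lem}

\begin{proof}
Let $t\in\Sigma$ and $|F_{\leq t}|+\lambda-t<r$. The set $F_{\leq t}$ determines whether $0\in F$, and it determines $F\cap I_s$ when $s'\leq t$. When $s'>t$, the inequality $|F\cap I_s|\leq|F_{\leq t}|+s'-t\leq r-s$ holds automatically. This proves stability.

For $F\subseteq\{1,\ldots,\lambda\}$, consider the numbers $u_s=|F\cap I_s|+s$ for $s=h+1,h,\ldots,1$. They form a walk with steps $0,\pm1$, which starts at a height $\leq r+1$ and ends at $|F|+1$. If $\lambda$ is even, it starts at $h+1\leq r$. Thus $F\notin\F$ exactly when the walk meets the height $r+1$.

In that case take the largest $s$ with $u_s=r+1$. For each $t<s$, delete the pair $\{t,t'\}$ if it is contained in $F$, and insert it if it is disjoint from $F$. This involution reflects the rest of the walk. For $m<r$ it maps the $m$-sets outside $\F$ onto all sets of size $2r-m$, and it multiplies $y^F$ by $q^{r-m}$. Hence
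\[
E_m^\F f_{r-m}=(e_m-q^{m-r}e_{2r-m})f_{r-m}=e_mf_{r-m}+e_{2r-m}f_{m-r}.
\]
Sum over $0\leq m<r$, and use $f_0=0$ and $2r>\lambda$.
\end{proof}

\subsection{The case $\ell\geq L$}

For $n\geq0$ put $\Pi_n=\prod_{s=1}^\lambda(-y_sq^{-n};q)_n(-y_sq^n;q)_\infty$. We have
\[
(-yq^{-n};q)_n=y^nq^{-\binom{n+1}2}(-q/y;q)_n.
\]
Since $q/y_s=y_{s'}$ and $y_1\cdots y_\lambda=q^{\lambda/2}$, it follows that
\[
\Pi_n=q^{-\lambda n^2/2}(-y_1,\ldots,-y_\lambda;q)_\infty.
\]
In the same way, the letter $0$, if present, contributes the factor $q^{-\binom{n+1}2}(-q;q)_\infty$ to $U_n$. The factors of the fraction in \eqref{defU} that involve no $y_s$ reduce to $1/(q;q)_\infty$ for both values of $j$. Theorem \ref{thm-family}, Lemma \ref{lem-refl} and \eqref{odd} now yield
\begin{align*}
\Gamma_r^\F&=\sum_{m=0}^\lambda e_mH_{r-m}
=\sum_{n\geq0}U_n\Bigl(q^{-nr}\prod_{s=1}^\lambda(1+y_sq^n)-q^{(n+1)r}\prod_{s=1}^\lambda(1+y_sq^{-n-1})\Bigr)\\
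&=\frac{(-q;q)_\infty^\delta}{(q;q)_\infty}\sum_{n\geq0}(-1)^nq^{(2k+j-\delta)\binom{n+1}2}\bigl(q^{-nr}\Pi_n-q^{(n+1)r}\Pi_{n+1}\bigr)\\
&=W\sum_{n\in\mathbb{Z}}(-1)^nq^{(2k+j-\delta)\binom{n+1}2-nr-\lambda n^2/2}.
\end{align*}
This is \eqref{Atheta}, and (i) is proved.

\subsection{The case $\ell<L$}

Let $\mathcal{U}$ be the set of overpartitions satisfying (1), (2), (4) and (6). These conditions restrict only $F_0$ and $b_1$. Lemma \ref{lem-refl} with $f_i=1-q^i$ shows that the generating function of $\mathcal{U}$ is
\begin{align*}
&\frac{\prod_{s\in\Sigma}(-y_sq;q)_\infty}{(q;q)_\infty}\sum_{m<r}E_m^\F(1-q^{r-m})\\
&\qquad=\frac{\prod_{s\in\Sigma}(-y_sq;q)_\infty}{(q;q)_\infty}\Bigl(\prod_{s=1}^\lambda(1+y_s)-q^r\prod_{s=1}^\lambda(1+y_s/q)\Bigr)=W(1-q^\rho).
\end{align*}
The sum in \eqref{Atheta} is $1-q^\rho-q^{M-\rho}$ plus terms with exponents greater than $M-\rho=n_0/\eta$. So (ii) will follow once we show that $|\pi|>n_0$ for every $\pi\in\mathcal{U}\setminus\mathcal{C}_{j,\delta}$.

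Consider a $w$-band $\beta$ of $\pi$ in which $p$ parts are $\leq\eta$. By (4), $p\leq r-1$. The overlined parts of $\beta$ have distinct letters, which form a set $K$. A non-overlined part has size at least $\eta$, and a part with letter $s$ has size at least $\alpha_s$. Both bounds increase by $\eta$ for parts $>\eta$. Therefore
\begin{equation}\label{lower}
|\pi|\geq|\beta|\geq\eta(2w-p)-\sum_{s\in K}(\eta-\alpha_s)\geq\eta(2w-p-\lambda/2-\delta),
\end{equation}
and the last inequality is strict if $w<L$.

Suppose that (3) fails. Take $w=k$, so that $2w-p\geq2k-r+1$. For $j=0$ this gives $|\pi|\geq n_0+\eta$. For $j=1$ we have $w=\ell<L$, and so $|\pi|>n_0$.

Suppose that (5) fails for $\beta$. Then $j=0$ and $w=k-1<L$, so \eqref{lower} gives $|\pi|>n_0-\eta$. We gain a further $\eta$ if $p<r-1$, or if $\beta$ has a part $>2\eta$. In the remaining case
\[
\sum_{v\in\beta}\lfloor v/\eta\rfloor=2w-p-|K|\equiv r-1+|K|\pmod2.
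\]
Since (5) fails, $\pi$ has an overlined part outside $\beta$. That part is $>\eta$, because $\beta$ already contains $r-1$ parts $\leq\eta$. So again we gain $\eta$. This proves (ii).

It remains to prove the last assertion of the theorem. If $r\geq\lambda$, then $\mathcal{B}_{j,\delta}=\mathcal{C}_{j,\delta}$. If $r<\lambda$, the overpartition with the $2r-\lambda$ parts $\overline{\alpha_t}$, $t\in I_{\lambda-r+1}$, violates (6). It has fewer than $r$ parts, and it can have $k-1$ parts only if $r=k$, in which case (5) holds. So it belongs to $\mathcal{B}_{j,\delta}\setminus\mathcal{C}_{j,\delta}$. As $B_{j,\delta}(n)\geq C_{j,\delta}(n)$ for all $n$, the assertion follows from (i) and (ii). \qed

\section{Proof of Theorem \ref{thm-ideal}}

We obtain $\mathcal{D}$ from a monomial basis of a graded algebra. For $\lambda=\delta=0$ the algebra and its basis are well known \cite{FS,BMS}. The change of variables $u\mapsto u-\omega$ below is an algebraic counterpart of the merging of parts in \cite{Kim-2018,HJZ-II}. Here $j=1$, and $h$, $s'$ and $I_s$ are as in Section 3.

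\subsection{The set $\mathcal{D}$}

Let $\mathcal{P}$ be the free supercommutative $\mathbb{Q}$-algebra with one generator $X_v$ for each part $v$ allowed by (1) and (2). The generators with $v$ overlined are odd, so they anticommute and have square zero. The others are even and central. The monomials $X_\pi=X_{\pi_1}X_{\pi_2}\cdots$ form a basis, and we grade $\mathcal{P}$ by $|\pi|$. With $|v|$ the size of $v$, define
\[
u=\sum_{n\geq1}X_{n\eta}z^{n\eta},\qquad
\psi_s=\sum_{v\text{ of letter }s}X_vz^{|v|},\qquad
\psi_K=\prod_{s\in K}\psi_s,\qquad
\omega_P=\sum_{s\in P}\psi_s\psi_{s'},
\]
where $K\subseteq\Sigma$ and $P\subseteq\{1,\ldots,h\}$. Put $\omega=\omega_{\{1,\ldots,h\}}$. In an expression not involving $\psi_0$, a superscript $\circ$ means that $u$ is replaced by $X_\eta$ and each $\psi_s$ by $X_{\overline{\alpha_s}}$.

We call the sets $\{s,s'\}$, $1\leq s\leq h$, pairs. Let $\Sigma_0$ be the set of letters lying in no pair. Our hypotheses give $k-h\geq|\Sigma_0|$ and $r-h\geq1\geq|\Sigma_0\setminus\{0\}|$. Let $\mathcal{I}$ be the homogeneous ideal generated by the coefficients of the series
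\begin{equation}\label{gen1}
(u-\omega)^{k-h-|D|}\psi_D\qquad(D\subseteq\Sigma_0)
\end{equation}
and by the elements
\begin{equation}\label{gen2}
\bigl((u-\omega)^{r-h-|D|}\psi_D\bigr)^\circ\qquad(D\subseteq\Sigma_0\setminus\{0\}).
\end{equation}

Put $\|v\|=|v|+1/2$ if $v$ is overlined and $\|v\|=|v|$ otherwise, and let $Q(\pi)=\sum_i\|\pi_i\|^2$. Of two monomials of equal weight, the greater is the one with more factors. If the numbers of factors agree, it is the one with smaller $Q$. Remaining ties are broken lexicographically by the multiplicities of the parts. This order is compatible with multiplication whenever the products are nonzero.

Let $\mathcal{D}$ be the set of $\pi$ such that $X_\pi$ is not the leading monomial of any homogeneous element of $\mathcal{I}$. Then $\mathcal{D}$ is closed under removal of parts, and the $X_\pi$ with $\pi\in\mathcal{D}$ form a basis of $\mathcal{P}/\mathcal{I}$. So Theorem \ref{thm-ideal} is a consequence of Lemmas \ref{lem-sub} and \ref{lem-dim} below.

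\subsection{Leading monomials}

\begin{lem}\label{lem-band}
Let $\beta$ be a band with $a$ non-overlined parts, and let $K$ be the set of letters of its overlined parts. Then $X_\beta$ is the leading monomial of the coefficient of $z^{|\beta|}$ in $u^a\psi_K$.
\end{lem}

\begin{proof}
The monomial $X_\beta$ occurs in this coefficient. Any $X_\pi$ that occurs arises by adding $m_v\eta$ to each part $v$ of $\beta$, where the integers $m_v$ have sum zero. Choose $c$ so that all $\|v\|$ lie in $[c-\eta/2,c+\eta/2]$. Then
\[
Q(\pi)-Q(\beta)=\sum_{v\in\beta}m_v\eta\bigl(m_v\eta+2(\|v\|-c)\bigr),
\]
and each summand is non-negative. If all of them vanish, parts move only from one end of the interval to the other, equally many in each direction. In that case $\pi=\beta$.
\end{proof}

\begin{lem}\label{lem-sub}
We have $\mathcal{D}\subseteq\mathcal{C}_{1,\delta}$.
\end{lem}

\begin{proof}
Let $P\subseteq\{1,\ldots,h\}$, and let $D\subseteq\Sigma$ contain no pair and meet none of the pairs indexed by $P$. We claim that, modulo $\mathcal{I}$,
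\begin{align}
(u-\omega_P)^{k-|P|-|D|}\psi_D&\equiv0,\label{rel1}\\
\bigl((u-\omega_P)^{r-|P|-|D|}\psi_D\bigr)^\circ&\equiv0\qquad\text{if }0\notin D.\label{rel2}
\end{align}
Write $u-\omega_P=(u-\omega)+\sum_{s\notin P}\psi_s\psi_{s'}$ and expand. Since $\psi_s^2=0$, a nonzero term contains at most $h-|P|-|D\setminus\Sigma_0|$ of the factors $\psi_s\psi_{s'}$. In \eqref{rel1} it therefore contains at least $k-h-|D\cap\Sigma_0|$ factors $u-\omega$, and it is a multiple of a series \eqref{gen1}. The same argument with \eqref{gen2} proves \eqref{rel2}.

It suffices to show that each way of violating (3), (4) or (6) produces a leading monomial. Given a set $K$ of letters, let $P$ index the pairs contained in $K$, and let $D$ be the rest of $K$.

Let $\beta$ be a $k$-band with letters $K$. The terms of \eqref{rel1} with the most factors form a nonzero multiple of $u^{k-|K|}\psi_K$. By Lemma \ref{lem-band}, $\beta\notin\mathcal{D}$.

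Let $\beta$ consist of $r$ parts $\leq\eta$, with letters $K$. Then $X_\beta$ is the only monomial in \eqref{rel2} with $r$ factors, and all others have fewer. So $\beta\notin\mathcal{D}$.

Finally, let $\beta$ consist of the parts $\overline{\alpha_t}$, $t\in K$, where $K\subseteq I_s$ and $|K|=r-s+1$. Apply \eqref{rel2} with $P_1=P\cup\{1,\ldots,s-1\}$ in place of $P$. The exponent becomes $|P|$. The monomials with the most factors correspond to the unions of $D$ with $|P|$ pairs indexed by elements of $P_1$, and all have nonzero coefficients. The quantity $\|\overline{\alpha_t}\|^2+\|\overline{\alpha_{t'}}\|^2$ is strictly decreasing for $1\leq t\leq h$. Hence the leading monomial uses the pairs indexed by $P$, and it equals $X_\beta$.
\end{proof}

\subsection{The dimension of the quotient}

\begin{lem}\label{lem-dim}
The component of weight $n$ of $\mathcal{P}/\mathcal{I}$ has dimension $A_{1,\delta}(n)$.
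\end{lem}

\begin{proof}
There is a graded automorphism of $\mathcal{P}$ which fixes every $\psi_s$ and sends $u$ to $u-\omega$. So the dimensions are unchanged if $\omega$ is deleted from \eqref{gen1} and \eqref{gen2}. The quotient then becomes a tensor product. One factor is the exterior algebra on the generators whose letters lie in pairs, with Hilbert series $\prod_{s=1}^h(-q^{\alpha_s},-q^{\alpha_{s'}};q^\eta)_\infty$. The other is the algebra $\mathcal{P}/\mathcal{I}$ for the parameters $(\lambda-2h,k-h,r-h)$. These parameters have the same $M$ and $\rho$. In view of \eqref{defA}, we may assume that $h=0$.

Now $k\geq L$, so $C_{1,\delta}(n)=A_{1,\delta}(n)$ by Theorem \ref{thm-range}(i). The $X_\pi$ with $\pi\in\mathcal{C}_{1,\delta}$ span the quotient by Lemma \ref{lem-sub}. To prove that they are independent we use a realization by anticommuting variables; compare \cite{AP}.

Take a free supercommutative algebra with generators $\varphi_{i,a}$ and $Y_{i,v}$, where $1\leq i<k$, $a\geq0$, and $v$ is a part, subject to $v>\eta$ when $i\geq r$. All $\varphi_{i,a}$ are odd, and $Y_{i,v}$ has the parity opposite to that of $X_v$. Define a homomorphism on $\mathcal{P}$ by
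\[
\theta(X_v)=\sum_{i,a}\varphi_{i,a}Y_{i,v-a\eta},
\]
where undefined terms are omitted. Then $\theta(u)$ and each $\theta(\psi_s)$ is a sum of multiples of the $k-1$ series $\sum_a\varphi_{i,a}z^{a\eta}$, all of which have square zero. So $\theta$ annihilates \eqref{gen1}. If $v\leq\eta$, then $\theta(X_v)$ is a sum of multiples of $\varphi_{1,0},\ldots,\varphi_{r-1,0}$. So $\theta$ also annihilates \eqref{gen2}.

Let $\pi\in\mathcal{C}_{1,\delta}$ have parts $v_1\leq v_2\leq\cdots$. Write $v_{i,a}=v_{i+a(k-1)}-a\eta$ for $1\leq i<k$, and put
\[
Z_\pi=\prod_{i,a}\varphi_{i,a}Y_{i,v_{i,a}}.
\]
By (3), $v_{i,0}\leq v_{i,1}\leq\cdots$, and only overlined parts can repeat in this list. By (4), $v_{i,0}>\eta$ for $i\geq r$. Thus $Z_\pi$ is defined and nonzero.

Suppose that $Z_\pi$ occurs in $\theta(X_\mu)$. Then the parts of $\mu$ are $v_{i,\sigma_i(a)}+a\eta$ for some permutations $\sigma_i$. By the rearrangement inequality, $Q(\mu)\leq Q(\pi)$, with equality only if $v_{i,\sigma_i(a)}=v_{i,a}$ for all $i$ and $a$. So either $Q(\mu)<Q(\pi)$ or $\mu=\pi$. When $\mu=\pi$, the occurrences of $Z_\pi$ differ only by permuting the even factors that come from equal non-overlined parts, so they do not cancel. Given a nontrivial linear combination of the $X_\pi$, choose a term with $Q(\pi)$ least. Then $Z_\pi$ has a nonzero coefficient in its image under $\theta$. Hence the combination is not in $\mathcal{I}$.
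\end{proof}

\section{Examples}

In all three examples $\delta=0$, $\eta=\lambda+1$ and $\alpha_s=s$, and we omit the overlines.

\medskip\noindent{\bf The exchange of tails.}
Let $j=1$ and $\lambda=k=r=4$. Take $F=\{3,4\}$, $b=1$ and $G=\{1,4\}$, so that $\kappa=3$. These data record the parts $9,6,5,4,3$, which contain the $4$-band $6,5,4,3$. The exchange takes place at $t=1$ and gives $S=\{4\}$ and $R=\{1,3,4\}$. In the sums \eqref{recT} for both $T(G,1)$ and $T(S,1)$, the next set of letters may be any set that does not contain $\{1,2,3\}$. This agrees with Lemma \ref{lem-forget}.

\medskip\noindent{\bf The two cases of Theorem \ref{thm-range}.}
Let $j=0$, $\lambda=3$ and $r=2$. Condition (6) excludes the part $2$. For both $k=3$ and $k=4$, the members of $\mathcal{C}_{0,0}$ of weight $10$ are
\[
(10),\qquad(9,1),\qquad(7,3),\qquad(6,4).
\]
For $k=4$, part (i) applies, and the coefficient of $q^{10}$ in
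\[
\frac{(-q,-q^2,-q^3;q^4)_\infty(q^2,q^{18},q^{20};q^{20})_\infty}{(q^4;q^4)_\infty}
\]
is $4$. For $k=3$, part (ii) applies with $n_0=10$. The last factor of the numerator becomes $(q^2,q^{10},q^{12};q^{12})_\infty$, and the coefficient of $q^{10}$ is $3$.

\medskip\noindent{\bf The set $\mathcal{D}$.}
For $(\lambda,k,r)=(3,2,2)$, the series $\psi_2$ is among those in \eqref{gen1}. So no member of $\mathcal{D}$ has a part congruent to $2$ modulo $4$, which is Schur's restriction. For $(4,3,3)$, the ideal is generated by the coefficients of $u-\psi_1\psi_4-\psi_2\psi_3$. Their leading monomials exclude the subpartitions $(5n+3,5n+2)$ and $(5n+6,5n+4)$ for $n\geq0$. These are two of the three families of restrictions in the theorem of Andrews, Bessenrodt and Olsson \cite{ABO}.

\end{document}
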